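\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bM}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}

\title[Optimal bounds for sub-Riemannian balls]{Optimal bounds for sub-Riemannian balls in Sasakian and K-contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal bound for the sub-Riemannian distance in terms of its Riemannian approximations on Sasakian, and more generally K-contact, manifolds with horizontal Ricci curvature bounded below by any real constant. The Sasakian space forms are extremal, and equality at one pair of points forces the structure to be that of the space form on a ball. In positive curvature we obtain the sharp sub-Riemannian Bonnet--Myers theorem under a Ricci bound alone.
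\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\bM$ be a connected manifold of dimension $2n+1$ with a contact form $\theta$. We write $\cH=\ker\theta$ for the horizontal bundle, $T$ for the Reeb vector field and $\varphi_z$ for its flow. Let $J$ be a complex structure on $\cH$ such that $\langle X,Y\rangle=d\theta(X,JY)$ is a metric on $\cH$; our convention is $d\theta(X,Y)=-\theta([X,Y])$ for horizontal fields. We assume that $\bM$ is \emph{K-contact}, which means that $\varphi_z$ preserves this metric. The Sasakian manifolds are the K-contact manifolds for which $J$ is integrable. We denote by $\mathcal R$ the horizontal Ricci curvature, that is, the Ricci curvature of the local quotients of $\bM$ by the Reeb flow. On a Sasakian manifold it is the Tanaka--Webster Ricci curvature.

For $\tau>0$, extend the horizontal metric to a Riemannian metric $g_\tau$ by declaring $\tau T$ to be a unit vector orthogonal to $\cH$. These metrics are assumed to be complete. Let $d_\tau$ be the distance of $g_\tau$ and let $d$ be the sub-Riemannian distance.

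For $\kappa\in\R$, the model space $\bM_\kappa$ is the simply connected Sasakian manifold which fibers over the complex space form of holomorphic sectional curvature $\kappa$. It is the Heisenberg group for $\kappa=0$, a sphere for $\kappa>0$, and the universal cover of anti-de Sitter space for $\kappa<0$. Its horizontal Ricci curvature is $\frac{n+1}{2}\kappa$. Put $r_0=2\pi\tau/\max(1,\kappa\tau^2)$ and define a continuous nondecreasing function $F=F_{\kappa,\tau}\ge0$ by
\[
F(r)^2=\begin{cases}
4\pi\tau r-\kappa\tau^2r^2, & 0\le r\le r_0,\\
(1-\kappa\tau^2)_+\,r^2+2\pi\tau r_0, & r\ge r_0.
\end{cases}
\]
Note that $r_0=2\pi\tau$ when $\kappa\le 0$, and that $F$ does not depend on $n$. The main result is the following.

\begin{theorem}\label{main}
Let $\kappa\in\R$ and suppose that
\begin{equation}\label{ric}
\mathcal R(X,X)\ge\frac{n+1}{2}\,\kappa\,|X|^2,\qquad X\in\cH.
\end{equation}
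Then, for all $x,y\in\bM$ and $\tau>0$, we have $\kappa\, d(x,y)^2\le4\pi^2$ and
\begin{equation}\label{comp}
d_\tau(x,y)\le d(x,y)\le F\big(d_\tau(x,y)\big).
\end{equation}
In $\bM_\kappa$, the upper bound is an equality for every pair of points on a common Reeb orbit. On the set $\{r\ge 0:\kappa r^2\le4\pi^2\}$, which contains all values of $d_\tau$, the function $F$ is the smallest nondecreasing function for which \eqref{comp} always holds.
\end{theorem}

\begin{corollary}\label{flat}
If $\mathcal R\ge0$ on $\cH$, then $d^2\le d_\tau^2+4\pi^2\tau^2$ and
\[
d_\tau\le d\le d_\tau+\min\Big\{2\sqrt{\pi\tau d_\tau},\ \pi\tau,\ \frac{2\pi^2\tau^2}{d_\tau}\Big\}.
\]
None of these constants can be lowered, in any dimension.
\end{corollary}

We also treat the case of equality. Let $\Sigma_\kappa$ be the simply connected surface of constant curvature $\kappa$. When $\kappa>0$, discs in $\Sigma_\kappa$ are understood to be at most hemispheres.

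\begin{theorem}\label{rigid}
Assume \eqref{ric}.
\begin{enumerate}
\item If $\kappa>0$ and the sub-Riemannian diameter of $\bM$ equals $2\pi/\sqrt\kappa$, then $\bM$ is isomorphic to the sphere $\bM_\kappa$.
\item Suppose that $d(x,y)=F(d_\tau(x,y))$ for some $x\ne y$ and some $\tau>0$. Then $y$ is on the Reeb orbit of $x$, and the sub-Riemannian ball $B(x,\delta)$ is locally isomorphic to $\bM_\kappa$. Here $\delta$ is twice the radius of the disc of perimeter $d(x,y)$ in $\Sigma_\kappa$.
\end{enumerate}
\end{theorem}

The first global comparison of $d$ with $d_\tau$ under a Ricci bound is due to Baudoin and Bonnefont \cite{BB}. On Sasakian manifolds with $\mathcal R\ge0$ they derived $d\le A_nd_\tau+B_n\sqrt{\tau d_\tau}$ from heat kernel bounds. With Garofalo and Munive \cite{BBGM} they then obtained $d\le C\max(d_\tau,\sqrt{d_\tau})$ for negative lower bounds, in a more general framework and with a constant depending on the dimension, the curvature and $\tau$. Corollary \ref{flat} shows that the best constants in \cite{BB} are $A_n=1$ and $B_n=2\sqrt\pi$. It also shows that the error is uniformly bounded and even decays at large scales. Such behavior was known for nilpotent groups of step two, see \cite{LNS} for the Heisenberg group and \cite{LNNR} in general.

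For $\kappa>0$, Nitta and Sekiya \cite{NS} bounded the sub-Riemannian diameter of a Sasakian manifold satisfying \eqref{ric} by $\frac{2\pi}{\sqrt\kappa}\big(\frac{4n-2}{n+1}\big)^{1/2}$, which is sharp for $n=1$. Other bounds under \eqref{ric} appear in \cite{BG,Lee1}. The value $2\pi/\sqrt\kappa$ was known under a lower bound on the holomorphic sectional curvature, or on the complementary part of the Ricci curvature, with extra terms in $\nabla J$ in the K-contact case; see \cite{ABR,BGKT,LLZ,Lee2}. To our knowledge it is new under \eqref{ric} when $n\ge 2$. For instance, in the usual normalization $\kappa=4$, $\tau=1/2$, Theorem \ref{main} says that a K-contact manifold with Riemannian Ricci curvature at least $2n$ and Riemannian distance $d_R$ satisfies $d^2\le d_R(2\pi-d_R)\le\pi^2$. This applies to all Sasaki--Einstein manifolds.

Separate bounds arise for the following reason. At the first conjugate length $\ell$ of the model, the vanishing Jacobi fields have the profile $\sin(2\pi t/\ell)$ in the direction $J\dot\gamma$ and $\sin(\pi t/\ell)$ in the other normal directions. Their index forms do not add up to a Ricci curvature. We let the endpoint slide along its Reeb orbit, which provides one more test field and makes the trace exact. The outcome is a condition on the parabolas that touch $z\mapsto d(x,\varphi_zy)^2$ from below (Section 2). A global argument along the orbit turns it into a sharp Lipschitz estimate, and Theorem \ref{main} follows (Section 3). Theorem \ref{rigid} is proved in Section 4.

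\section{Second variation estimates on K-contact manifolds}

\subsection{Geodesics and the horizontal connection}

We begin with some standard material. Let $\nabla$ be the connection on $\cH$ obtained by pulling back the Levi-Civita connections of the local quotients by the Reeb flow. It is metric, and $\nabla_XY_\cH-\nabla_YX_\cH=[X,Y]_\cH$ for all vector fields $X,Y$, the subscript denoting the horizontal part. If $R$ is its curvature and $(X_i)$ is an orthonormal basis of $\cH$, then $\mathcal R(X,X)=\sum_i\langle R(X_i,X)X,X_i\rangle$.

We shall use the classical identity
\begin{equation}\label{div}
\sum_{i}(\nabla_{X_i}J)X_i=0.
\end{equation}
To check it, put $S(X,Y,Z)=\langle(\nabla_XJ)Y,Z\rangle$. This tensor is skew in $Y,Z$ and satisfies $S(X,JY,Z)=S(X,Y,JZ)$, so that $S(Z,X,JX)=0$. Its cyclic sum vanishes, because $d\theta=\langle J\cdot,\cdot\rangle$ is closed. Hence $\sum_i S(X_i,JX_i,Z)+\sum_iS(JX_i,Z,X_i)=0$. Changing the basis $(X_i)$ to $(JX_i)$ shows that the two sums are equal. Thus $\sum_iS(X_i,X_i,JZ)=0$.

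A \emph{geodesic of curvature} $\lambda\in\R$ is a horizontal curve $\gamma$ whose velocity $e=\dot\gamma$ has unit length and satisfies $\nabla_te=\lambda Je$. Since a contact structure has no nonconstant abnormal curves, the following facts hold; see \cite[Chapters 3, 4, 8, 11]{ABB}, and \cite{Lee2} for the form of the geodesic equation.
\begin{itemize}
\item[(G1)] Two distinct points are joined by a horizontal curve of minimal length. Parametrized by arc length, any such minimizer is a geodesic.
\item[(G2)] Let $m_0$ be an interior point of a minimizer issued from $x$. Then $d(x,\cdot)$ is smooth near $m_0$. Each $m$ near $m_0$ is joined to $x$ by a unique minimizer, which depends smoothly on $m$. The differential of $d(x,\cdot)$ at $m$ is $\langle e,(\cdot)_\cH\rangle-\lambda\theta$, where $e$ and $\lambda$ are the final velocity and the curvature of this minimizer.
\end{itemize}

For a piecewise smooth curve $c:[0,\ell]\to\bM$, horizontal or not, set
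\[
L(c)=\int_0^\ell|\dot c_\cH|\,dt,\qquad \Theta(c)=\int_0^\ell\theta(\dot c)\,dt.
\]
The curve $t\mapsto\varphi_{-\Theta(c|_{[0,t]})}c(t)$ is horizontal and has length $L(c)$. Therefore
\begin{equation}\label{lift}
d\big(c(0),\varphi_{-\Theta(c)}c(\ell)\big)\le L(c).
\end{equation}
This gives the usual description of $g_\tau$ as a deformation along an isometric flow.

\begin{lemma}\label{infconv}
For $x,y\in\bM$,
\[
d_\tau(x,y)^2=\min_{z\in\R}\Big\{d(x,\varphi_zy)^2+\frac{z^2}{\tau^2}\Big\}.
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality, a curve $c$ from $x$ to $y$ has $g_\tau$-length at least $(L(c)^2+\Theta(c)^2/\tau^2)^{1/2}$. With \eqref{lift} this proves one inequality. For the other, let $\gamma:[0,1]\to\bM$ be a constant speed minimizer from $x$ to $\varphi_zy$. The curve $\varphi_{-tz}\gamma(t)$ joins $x$ to $y$ and has $g_\tau$-length $(L(\gamma)^2+z^2/\tau^2)^{1/2}$.
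\end{proof}

\subsection{The index form and its trace}

We assume \eqref{ric} for the rest of the paper. Let $\gamma:[0,\ell]\to\bM$ be a geodesic of curvature $\lambda$ starting at $x$, not necessarily minimizing, and put $e_0=e(0)$. We denote by $\perp$ the projection of $\cH$ onto the orthogonal complement of $e$. On this complement,
\[
DV=(\nabla_tV)^\perp-\frac\lambda2(JV)^\perp
\]
is a metric connection along $\gamma$. A \emph{normal field} is a smooth horizontal field $V$ along $\gamma$, orthogonal to $e$, which vanishes at both ends. For such a field we put $\sigma(V)=\int_0^\ell\langle V,Je\rangle\,dt$ and
\begin{align*}
I(V)={}&\int_0^\ell\Big(|DV|^2-\frac{\lambda^2}4\big(|V|^2+3\langle V,Je\rangle^2\big)-\langle R(V,e)e,V\rangle\\
&\qquad\qquad-\lambda\langle(\nabla_VJ)V,e\rangle\Big)dt+\frac{\lambda^2+\kappa}{\ell}\,\sigma(V)^2.
\end{align*}
The integral is the second variation of the magnetic action $L-\lambda\Theta$, which is well known (see for instance \cite{As}). The twist by $\frac\lambda2J$ is also used in \cite{BGKT}. We include the computation in order to fix the signs.

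\begin{lemma}\label{second}
Let $q$ be a polynomial with $q''=-2\kappa$, let $z\in\R$, and put $\cG(c)=L(c)^2-q(z-\Theta(c))$. Let $c^s$ be a variation of $\gamma$ with fixed endpoints whose variation field is a normal field $V$. Then, at $s=0$,
\begin{align*}
\partial_s\cG(c^s)&=-\big(2\ell\lambda+q'(z)\big)\sigma(V),\\
\partial_s^2\cG(c^s)&=2\ell\, I(V)+\big(2\ell\lambda+q'(z)\big)\partial_s^2\Theta(c^s).
\end{align*}
\end{lemma}

\begin{proof}
Let $W=(\partial_sc)_\cH$, so that $\nabla_s\dot c_\cH=\nabla_tW$. For all small $s$,
\[
\partial_sL=\int_0^\ell\frac{\langle\nabla_tW,\dot c_\cH\rangle}{|\dot c_\cH|}\,dt,\qquad
\partial_s\Theta=\int_0^\ell\langle JW,\dot c_\cH\rangle\,dt.
\]
With primes denoting derivatives at $s=0$, we get $\Theta'=-\sigma(V)$, $L'=-\lambda\sigma(V)$ and
\begin{align*}
L''&=\int_0^\ell\Big(|(\nabla_tV)^\perp|^2-\langle R(V,e)e,V\rangle+\langle\nabla_t\nabla_sW,e\rangle\Big)dt,\\
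\Theta''&=\int_0^\ell\Big(\langle(\nabla_VJ)V,e\rangle+\langle JV,\nabla_tV\rangle+\langle J\nabla_sW,e\rangle\Big)dt.
\end{align*}
After an integration by parts, the terms in $\nabla_sW$ cancel in $L''-\lambda\Theta''$. Since $\langle\nabla_tV,e\rangle=-\lambda\langle V,Je\rangle$ and $|(JV)^\perp|^2=|V|^2-\langle V,Je\rangle^2$,
\[
|(\nabla_tV)^\perp|^2-\lambda\langle JV,\nabla_tV\rangle=|DV|^2-\frac{\lambda^2}4\big(|V|^2+3\langle V,Je\rangle^2\big).
\]
So $L''-\lambda\Theta''$ is the integral in $I(V)$. It remains to substitute in
\[
\cG'=2\ell L'+q'(z)\Theta',\qquad \cG''=2\ell L''+2(L')^2+q'(z)\Theta''+2\kappa(\Theta')^2.\qedhere
\]
\end{proof}

We now construct $2n$ test fields in the normal bundle, which has rank $2n-1$. Let $\omega=\pi/\ell$. Given $w\in\cH_x$, let the field $U_w\perp e$ and the function $f_w$ solve the linear system
\[
DU_w=\omega f_w\,Je,\qquad f_w'=-\omega\langle U_w,Je\rangle,\qquad U_w(0)+f_w(0)e_0=w.
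\]
The quantity $|U_w|^2+f_w^2$ is constant. Hence $w\mapsto U_w(t)+f_w(t)e(t)$ is an isometry from $\cH_x$ onto $\cH_{\gamma(t)}$. Let $\xi(t)$ and $\eta(t)$ be the preimages of $e(t)$ and $Je(t)$. They are orthonormal, and
\[
f_w=\langle w,\xi\rangle,\qquad\langle U_w,Je\rangle=\langle w,\eta\rangle,\qquad\xi'=-\omega\eta.
\]
The test fields are the normal fields $V_w=\sin(\omega t)\,U_w$.

\begin{proposition}\label{trace}
Suppose that $P=\ell^2(\lambda^2+\kappa)$ is positive. For every orthonormal basis $(w_i)$ of $\cH_x$,
\[
\sum_{i=1}^{2n}I(V_{w_i})\le\frac{n}{4\ell}\,(4\pi^2-P).
\]
If equality holds, then
\begin{equation}\label{rot}
\xi=\cos(\omega t)e_0-\sin(\omega t)Je_0,\qquad\eta=\sin(\omega t)e_0+\cos(\omega t)Je_0.
\end{equation}
\end{proposition}

\begin{proof}
Write $U_i=U_{w_i}$ and $V_i=V_{w_i}$. We have $DV_i=\omega\cos(\omega t)U_i+\omega\sin(\omega t)\langle w_i,\xi\rangle Je$. As $\xi\perp\eta$,
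\[
\sum_i|DV_i|^2=(2n-1)\omega^2\cos^2(\omega t)+\omega^2\sin^2(\omega t),
\]
and the integral of this function is $n\pi^2/\ell$. For any bilinear form $\mathsf b$ on $\cH$, the sum $\sum_i\mathsf b(U_i,U_i)$ is the trace of $\mathsf b$ on $e^\perp$. By \eqref{div} and $\langle(\nabla_eJ)e,e\rangle=0$, the terms containing $\nabla J$ add up to zero. The other terms under the integral add up to
\[
-\sin^2(\omega t)\Big(\frac{n+1}2\lambda^2+\mathcal R(e,e)\Big)\le-\frac{(n+1)P}{2\ell^2}\sin^2(\omega t).
\]
Next, $\xi'=-\omega\eta$ gives $\int_0^\ell\sin(\omega t)\eta\,dt=\int_0^\ell\cos(\omega t)\xi\,dt$. The vector $k(t)=\cos(\omega t)\xi+\sin(\omega t)\eta$ has unit length, so
\[
\sum_i\sigma(V_i)^2=\Big|\int_0^\ell\sin(\omega t)\eta\,dt\Big|^2=\frac14\Big|\int_0^\ell k\,dt\Big|^2\le\frac{\ell^2}4.
\]
Altogether,
\[
\sum_iI(V_i)\le\frac{n\pi^2}\ell-\frac{(n+1)P}{4\ell}+\frac{P}{4\ell}=\frac n{4\ell}(4\pi^2-P).
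\]
In case of equality $k$ is constant. Since $k'=\sin(\omega t)(\eta'-\omega\xi)$, we get $\eta'=\omega\xi$, and \eqref{rot} follows.
\end{proof}

We say that $q$ \emph{touches $u$ from below} at $z_0$ if $q(z_0)=u(z_0)$ and $q\le u$ near $z_0$.

\begin{proposition}\label{touch}
Let $x,y\in\bM$ and $u(z)=d(x,\varphi_zy)^2$. If a polynomial $q$ with $q''=-2\kappa$ touches $u$ from below at $z_0$, then
\begin{equation}\label{visc}
\tfrac14q'(z_0)^2+\kappa\, q(z_0)\le4\pi^2.
\end{equation}
If moreover $u(z_0)=\ell^2$ with $\ell>0$, then every minimizer from $x$ to $\varphi_{z_0}y$ has curvature $\lambda=-q'(z_0)/(2\ell)$, and its form $I$ is nonnegative.
\end{proposition}

\begin{proof}
Suppose first that $u(z_0)=\ell^2>0$, and consider a variation $c^s$, with fixed endpoints, of a minimizer from $x$ to $\varphi_{z_0}y$. By \eqref{lift}, for small $s$,
\[
L(c^s)^2\ge u(z_0-\Theta(c^s))\ge q(z_0-\Theta(c^s)),
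\]
with equality at $s=0$. Lemma \ref{second} gives $2\ell\lambda+q'(z_0)=0$, and then $I\ge0$. The left side of \eqref{visc} is thus $P=\ell^2(\lambda^2+\kappa)$. Either $P\le 0$, or Proposition \ref{trace} applies and gives $P\le4\pi^2$.

Suppose now that $u(z_0)=0$, that is, $\varphi_{z_0}y=x$. Fix a unit vector $X\in\cH_x$. In a chart centered at $x$, let $c_\ve$ be a circle of radius $\ve$ through $x$ in the plane with orthonormal basis $X,JX$. Then $L(c_\ve)\sim2\pi\ve$ and, by Stokes' formula, $\Theta(c_\ve)\sim\pm\pi\ve^2$, where the sign is fixed by the orientation. By \eqref{lift}, $q(z_0-\Theta(c_\ve))\le L(c_\ve)^2$. Letting $\ve\to0$ for both orientations, we find $|q'(z_0)|\le4\pi$.
\end{proof}

\section{Sharp distance estimates}

\subsection{A Lipschitz estimate along the Reeb flow}

Put
\[
Q(a)=4\pi a-\kappa a^2,\qquad\cA(r)=\frac{r^2}{2\pi+\sqrt{4\pi^2-\kappa r^2}}.
\]
The function $Q$ is increasing on $\{a\ge0:\kappa a\le2\pi\}$, and $Q(\cA(r))=r^2$. Geometrically, $\cA(r)$ is the area of the disc of perimeter $r$ in $\Sigma_\kappa$.

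\begin{theorem}\label{lip}
For all $x,y\in\bM$ and $z\in\R$, we have $\kappa\,d(x,y)^2\le4\pi^2$ and
\[
\big|\cA(d(x,\varphi_zy))-\cA(d(x,y))\big|\le|z|.
\]
\end{theorem}

\begin{proof}
Let $u(z)=d(x,\varphi_zy)^2$ and fix $p>2\pi$. The polynomial $Q_p(a)=2pa-\kappa a^2$ is increasing on $\{a\ge0:\kappa a\le p\}$ and satisfies
\begin{equation}\label{energy}
\tfrac14(Q_p')^2+\kappa Q_p=p^2>4\pi^2.
\end{equation}
By Proposition \ref{touch}, no translate of $Q_p$ or of $Q_p(-\,\cdot)$ can touch $u$ from below. Define a continuous function $f_p\ge0$ by
\[
f_p=\frac{u}{p+\sqrt{p^2-\kappa u}}\quad\text{where }\kappa u\le p^2,\qquad f_p=\frac p\kappa\quad\text{elsewhere}.
\]
Then $u\ge Q_p(f_p)$, with equality where $\kappa u\le p^2$.

We claim that $f_p$ is $1$-Lipschitz. Suppose that $f_p(z_2)-f_p(z_1)>z_2-z_1$ for some $z_1<z_2$. The function $f_p(z)-z$ tends to $+\infty$ as $z\to-\infty$, so it attains its minimum over $(-\infty,z_2]$ at some $z_0<z_2$. We have $f_p(z_0)<f_p(z_2)$, hence $\kappa u(z_0)<p^2$. For $z$ near $z_0$ we have $f_p(z)\ge f_p(z_0)+z-z_0$, and therefore
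\[
u(z)\ge Q_p\big(f_p(z_0)+z-z_0\big),
\]
with equality at $z_0$. (If the argument of $Q_p$ is negative, it is small and the right side is negative.) This is a contradiction. The same argument applied to $u(-z)$ completes the proof of the claim.

Suppose now that $\kappa u(0)>4\pi^2$, and take $p=\sqrt{\kappa u(0)}$. The claim gives $f_p(z)\ge p/\kappa-|z|$. For small $z$ it follows that $u(z)\ge Q_p(p/\kappa-|z|)=Q_p(p/\kappa+z)$, with equality at $z=0$. This is again a contradiction. Hence $\kappa d^2\le4\pi^2$ for all pairs of points, and we conclude by letting $p$ decrease to $2\pi$ in the claim.
\end{proof}

\begin{remark}
By (G2), Theorem \ref{lip} gives $|\lambda|\cA'(t)\le1$ at the interior points $\gamma(t)$ of a minimizer. So a minimizing geodesic of length $\ell$ and curvature $\lambda$ satisfies $\ell^2(\lambda^2+\kappa)\le4\pi^2$, exactly as in the model. For Sasakian manifolds with holomorphic sectional curvature at least $\kappa$, and in particular for $n=1$, this is the known bound on the conjugate length; see \cite{LLZ,Lee2}.
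\end{remark}

The following known formula shows that Theorem \ref{lip} is sharp.

\begin{lemma}\label{model}
In $\bM_\kappa$ we have $d(x,\varphi_zx)^2=Q(|z|)$ whenever $\kappa|z|\le2\pi$.
\end{lemma}

\begin{proof}
Theorem \ref{lip} gives $d(x,\varphi_zx)^2\le Q(|z|)$. For $z\neq0$, a minimizer from $x$ to $\varphi_zx$ projects to a loop in the base which solves $\nabla_te=\lambda Je$. By uniqueness for this equation, the loop stays in the totally geodesic complex line tangent to $e_0$, a copy of $\Sigma_\kappa$. So it runs $k\ge1$ times around a disc, of area $s$ say, and its squared length is $k^2Q(s)$. By Stokes' formula $z=\pm ks$; when $\kappa>0$ this holds modulo the period $4\pi/\kappa$ of the Reeb flow. In all cases $|z|\le ks$. Since $Q(a)$ increases and $Q(a)/a^2$ decreases, we obtain $Q(|z|)\le k^2Q(s)$.
\end{proof}

\subsection{Comparison of the distances}

We can now prove the main theorem.

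\begin{proof}[Proof of Theorem \ref{main}]
The bound $\kappa d^2\le4\pi^2$ is part of Theorem \ref{lip}, and $d_\tau\le d$ is clear. For $a\ge0$ with $\kappa a\le2\pi$, define
\[
\psi(a)=\min_{0\le b\le a}\Big\{Q(b)+\frac{(a-b)^2}{\tau^2}\Big\}.
\]
Let $a=\cA(d(x,y))$, $z\in\R$ and $b=\cA(d(x,\varphi_zy))$. If $b\ge a$, then $Q(b)\ge Q(a)\ge\psi(a)$. If $b<a$, then $|z|\ge a-b$ by Theorem \ref{lip}. In both cases $Q(b)+z^2/\tau^2\ge\psi(a)$, and Lemma \ref{infconv} yields
\begin{equation}\label{psi}
d_\tau(x,y)^2\ge\psi(a).
\end{equation}

To compute $\psi$, write
\[
Q(b)+\frac{(a-b)^2}{\tau^2}=\frac{a^2}{\tau^2}+\frac b{\tau^2}\Big[2(2\pi\tau^2-a)+(1-\kappa\tau^2)b\Big].
\]
If $a\le2\pi\tau^2$, the bracket is nonnegative at $b=0$ and at $b=a$, hence in between. Then $\psi(a)=a^2/\tau^2\le r_0^2$. If $a>2\pi\tau^2$, then $\kappa\tau^2<1$ and the minimum is attained at $b=(a-2\pi\tau^2)/(1-\kappa\tau^2)\in[0,a]$. This gives
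\[
\psi(a)=\frac{Q(a)-4\pi^2\tau^2}{1-\kappa\tau^2}\ge r_0^2.
\]
In both cases
\begin{equation}\label{Fpsi}
F\big(\sqrt{\psi(a)}\big)^2=Q(a)=d(x,y)^2.
\end{equation}
As $F$ is nondecreasing, \eqref{comp} follows from \eqref{psi}.

In $\bM_\kappa$, two points on a Reeb orbit can be written as $x$ and $y=\varphi_{\pm a}x$, with $a\ge 0$ and $\kappa a\le2\pi$. Lemmas \ref{model} and \ref{infconv} give $d(x,y)^2=Q(a)$ and $d_\tau(x,y)^2\le\psi(a)$. Thus \eqref{psi} is an equality, and $d(x,y)=F(d_\tau(x,y))$. If $\kappa\tau^2\le1$, the numbers $\sqrt{\psi(a)}$ fill the set $\{r\ge0:\kappa r^2\le4\pi^2\}$. If $\kappa\tau^2>1$, they fill $[0,r_0]$, and $F$ is constant beyond $r_0$. This proves the optimality of $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
For $\kappa=0$ we have $F(r)^2=r^2+4\pi^2\tau^2-(2\pi\tau-r)_+^2$. This gives the bound on $d^2$, and $F(r)-r\le2\pi^2\tau^2/r$. For $r\le2\pi\tau$ we have $F(r)=2\sqrt{\pi\tau r}\le r+\pi\tau$. For $r\ge2\pi\tau$ we have $2\pi^2\tau^2/r\le\pi\tau\le2\sqrt{\pi\tau r}$. The three bounds on $F(r)-r$ are sharp as $r\to0$, at $r=\pi\tau$ and as $r\to\infty$ respectively, and the Heisenberg group realizes $F$.
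\end{proof}

\begin{remark}
The assumption that $T$ is Killing cannot be dropped. On $\R^3$, take $\theta=\cos\phi\,dx_2-\sin\phi\,dx_1$, with horizontal orthonormal frame $\cos\phi\,\partial_{x_1}+\sin\phi\,\partial_{x_2}$, $\partial_\phi$. The Tanaka--Webster curvature is a positive constant. The Reeb field is $-\sin\phi\,\partial_{x_1}+\cos\phi\,\partial_{x_2}$, so $d(x,\varphi_zx)\ge|z|$, whereas $d_\tau(x,\varphi_zx)\le|z|/\tau$. No inequality $d\le Ad_\tau+B\sqrt{\tau d_\tau}$ can hold once $\tau>A$.
\end{remark}

\section{The case of equality}

\subsection{Maximal diameter}

\begin{proof}[Proof of Theorem \ref{rigid} (1)]
Since $\bM$ is compact, there are points with $d(x,y)=2\pi/\sqrt\kappa$. Take $\tau=1/\sqrt\kappa$. Then $F(r)<2\pi/\sqrt\kappa$ for $r<2\pi/\sqrt\kappa$, so $d_\tau(x,y)=2\pi/\sqrt\kappa$. By O'Neill's formulas \cite[9.70]{Be} and \eqref{div}, the Ricci tensor of $g_\tau$ satisfies, for $X\in\cH$,
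\[
\mathrm{Ric}(X,X)=\mathcal R(X,X)-\frac{|X|^2}{2\tau^2},\quad\mathrm{Ric}(X,T)=0,\quad\mathrm{Ric}(\tau T,\tau T)=\frac n{2\tau^2}.
\]
Hence $\mathrm{Ric}\ge2n\frac\kappa4g_\tau$. Cheng's theorem \cite{Ch} states that a complete $m$-manifold with $\mathrm{Ric}\ge(m-1)K>0$ and diameter $\pi/\sqrt K$ is the round sphere of curvature $K$. So $(\bM,g_\tau)$ is a round sphere. A Killing field of constant length on it is given by a skew matrix whose square is scalar, so $T$ is a Hopf field. Since $\theta=\tau^2g_\tau(T,\cdot)$, the structure is that of $\bM_\kappa$.
\end{proof}

In this situation $y$ is the antipode of $x$, which lies on its Reeb orbit. This also proves part (2) when $\kappa\,d(x,y)^2=4\pi^2$.

\subsection{Local rigidity}

We need Bony's maximum principle \cite{Bo}, in the form given in \cite[Proposition 4]{BS}. Let $G\ge0$ be a smooth function and $Z_1,\dots,Z_k$ smooth vector fields on an open subset of $\R^N$. If
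\begin{equation}\label{bony}
\sum_i\operatorname{Hess}G(Z_i,Z_i)\le C\,(G+|dG|)
\end{equation}
for some constant $C$, then the zero set of $G$ is invariant under the local flow of every linear combination of the $Z_i$.

\begin{proof}[Proof of Theorem \ref{rigid} (2)]
Let $a=\cA(d(x,y))>0$. We may assume that $\kappa a<2\pi$.

\medskip
\emph{Step 1: a family of geodesics.} The function $F$ is strictly increasing as long as $\kappa F^2<4\pi^2$. By \eqref{Fpsi}, the hypothesis therefore means that $d_\tau(x,y)^2=\psi(a)$. Also $\psi(a)<Q(a)$, because $Q'(a)>0$. Let $z_*$ realize the minimum in Lemma \ref{infconv} and let $b=\cA(d(x,\varphi_{z_*}y))$. Then $b<a$, and equality in \eqref{psi} forces $|z_*|=a-b$. Replacing $(\theta,J)$ by $(-\theta,-J)$ if necessary, we assume that $z_*<0$. Put $o=\varphi_{-a}y$ and $u(z)=d(x,\varphi_zo)^2$. Theorem \ref{lip} gives
\begin{equation}\label{contact}
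u\ge Q\ \text{ on }[0,a],\qquad u=Q\ \text{ on }[b,a].
\end{equation}

Let $\mathcal B=\{v\in\cH_x:|v|<d(x,y)\}$. For $v\in\mathcal B$, put $h=\sqrt{4\pi^2-\kappa|v|^2}$ and let $\gamma_v:[0,1]\to\bM$ be the horizontal curve with $\gamma_v(0)=x$, $\dot\gamma_v(0)=v$ and $\nabla_t\dot\gamma_v=-hJ\dot\gamma_v$. The set
\[
\Omega=\{v\in\mathcal B\setminus\{0\}:\gamma_v(1)=\varphi_{\cA(|v|)}o\}
\]
is closed in $\mathcal B\setminus\{0\}$. If $0<z<a$ and $u(z)=Q(z)$, then $Q$ touches $u$ from below at $z$. By Proposition \ref{touch}, every minimizer from $x$ to $\varphi_zo$ is then, up to parametrization, a curve $\gamma_v$ with $v\in\Omega$. In particular $\Omega$ is not empty.

Conversely, let $v\in\Omega$. By \eqref{contact}, $\gamma_v$ is minimizing and $Q$ touches $u$ from below at $\cA(|v|)$. In arc length, $\gamma_v$ has $\ell=|v|$, $\lambda=-h/\ell$ and $P=4\pi^2$. Propositions \ref{touch} and \ref{trace} show that, along this geodesic,
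\begin{equation}\label{null}
I\ge0,\qquad I(V_w)=0\ \text{ for all }w\in\cH_x,\qquad\text{and \eqref{rot} holds.}
\end{equation}
We note one consequence:
\begin{equation}\label{inj}
V_w(\ell/2)=0\ \text{ and }\ \int_0^{\ell/2}\langle V_w,Je\rangle\,dt=0\quad\Longrightarrow\quad w=0.
\end{equation}
Indeed, the first condition makes $w$ a multiple of $\xi(\ell/2)=-Je_0$, and the integral is then $\langle w,Je_0\rangle/(2\omega)$.

\medskip
\emph{Step 2: $\Omega$ is open.} Fix $\bar v\in\Omega$, and let $\bar m=\gamma_{\bar v}(1/2)$ and $\bar z=\cA(|\bar v|)$. Near $(\bar m,\bar z)\in\bM\times\R$, consider
\[
G(m,z)=\big(d(x,m)+d(m,\varphi_zo)\big)^2-Q(z).
\]
This function is smooth by (G2), nonnegative by \eqref{contact}, and zero at $(\bar m,\bar z)$. We shall prove \eqref{bony} in a small chart around this point. All estimates below are uniform in the chart.

Let $c:[0,\ell]\to\bM$ be the unit speed curve formed by the minimizers from $x$ to $m$ and from $m$ to $\varphi_zo$. Let $\lambda$ and $\lambda_2$ be their curvatures, $e_1$ and $e_2$ their velocities at $m$, and $\ell_1=d(x,m)$. By (G2),
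\[
dG=2\ell\langle e_1-e_2,(\cdot)_\cH\rangle+2\ell(\lambda_2-\lambda)\theta-\big(2\ell\lambda_2+Q'(z)\big)dz.
\]
Therefore
\begin{equation}\label{jump}
|e_1-e_2|+|\lambda-\lambda_2|+|2\ell\lambda+Q'(z)|=O(|dG|).
\end{equation}
Since $\ell^2=Q(z)+G$ and $\frac14(Q')^2+\kappa Q=4\pi^2$, it follows that
\begin{equation}\label{P}
P=\ell^2(\lambda^2+\kappa)=4\pi^2+O(G+|dG|).
\end{equation}

Let $\gamma:[0,\ell]\to\bM$ be the geodesic which extends the first piece of $c$. Fix an orthonormal basis $(w_i)$ of $\cH_x$, and let $V_i=V_{w_i}$ be the test fields along $\gamma$. Let $\widetilde V_i$ be the field along $c$ which has the same components as $V_i$ in parallel frames that agree at $x$. Using the exponential map of $g_1$, define variations with fixed endpoints by $\gamma_i^s=\exp(sV_i)$ and $c_i^s=\exp(s\widetilde V_i)$. Let $\cG$ be as in Lemma \ref{second}, with $q=Q$.

The number $\partial_s^2\cG(c_i^s)|_{s=0}$ is a smooth function of the data $(e_0,\lambda,\ell_1,\ell,z,e_2,\lambda_2)$, regarded as independent. It equals $\partial_s^2\cG(\gamma_i^s)|_{s=0}$ when $e_2=e_1$ and $\lambda_2=\lambda$. By \eqref{jump}, the two numbers differ by $O(|dG|)$. Lemma \ref{second}, Proposition \ref{trace}, \eqref{jump} and \eqref{P} now give
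\begin{equation}\label{sum}
\sum_i\partial_s^2\cG(c_i^s)\big|_{s=0}\le\frac n2(4\pi^2-P)+O(|dG|)\le C(G+|dG|).
\end{equation}
Consider the curves
\[
m_i(s)=\varphi_{-\Theta(c_i^s|_{[0,\ell_1]})}c_i^s(\ell_1),\qquad z_i(s)=z-\Theta(c_i^s).
\]
Their velocities at $s=0$ define smooth vector fields $Z_i(m,z)$. Applying \eqref{lift} to the two pieces of $c_i^s$, we get $G(m_i(s),z_i(s))\le\cG(c_i^s)$, with equality at $s=0$. Hence $\operatorname{Hess}G(Z_i,Z_i)\le\partial_s^2\cG(c_i^s)|_{s=0}+O(|dG|)$, and \eqref{sum} proves \eqref{bony}.

For small $w=\sum s_iw_i\in\cH_x$, let $(m(w),z(w))$ be the image of $(\bar m,\bar z)$ under the time one flow of $\sum s_iZ_i$. By Bony's principle, $G$ vanishes at this point. The corresponding curve $c$ is then a minimizer and $u=Q$ at $z(w)$. By Step 1, $c$ is a reparametrization of $\gamma_{v(w)}$ with $v(w)=\ell e_0\in\Omega$. Thus $m(w)=\gamma_{v(w)}(t(w))$, where $v(w)$ and $t(w)=\ell_1/\ell$ are smooth in $w$.

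If $w$ is in the kernel of the differential of $v$ at $0$, then the derivative of $m$ at $0$ in the direction $w$ is tangent to $\gamma_{\bar v}$. By the definition of the $Z_i$, this derivative is
\[
V_w(\ell/2)+\Big(\int_0^{\ell/2}\langle V_w,Je\rangle\,dt\Big)T,
\]
which is orthogonal to $e$. So it vanishes, and $w=0$ by \eqref{inj}. Hence $w\mapsto v(w)$ is a local diffeomorphism, and $\Omega$ is open.

Since $\mathcal B\setminus\{0\}$ is connected, it is equal to $\Omega$. Letting $v\to0$ in the definition of $\Omega$ gives $o=x$. Thus $y=\varphi_ax$.

\medskip
\emph{Step 3: the Jacobi fields.} Fix $v\in\Omega$ and $w\in\cH_x$, and put $\ell=|v|$ and $\mu=\langle w,e_0\rangle$. Write the variation field of $c^s(t)=\gamma_{v+sw}(t/\ell)$, $0\le t\le\ell$, as $V+\alpha e+\beta T$, with $V$ horizontal and orthogonal to $e$. The curves $c^s$ are horizontal and have constant speed $|v+sw|/\ell$, so
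\begin{equation}\label{ab}
\alpha'=\frac\mu\ell+\lambda\langle V,Je\rangle,\qquad\beta'=\langle V,Je\rangle,\qquad\alpha(0)=\beta(0)=0.
\end{equation}
They end at $\varphi_{\cA(|v+sw|)}x$. Hence $V$ is a normal field, $\alpha(\ell)=0$, and
\[
\sigma(V)=\beta(\ell)=\cA'(\ell)\mu=\frac{\ell\mu}h,\qquad DV(0)=\frac{w^\perp}\ell.
\]
Let $\rho(s)=\cA(|v+sw|)-\cA(\ell)-s\beta(\ell)=O(s^2)$. The curves
\[
t\mapsto\varphi_{-s\beta(t)-t\rho(s)/\ell}\;c^s\big(t-s\alpha(t)\big)
\]
have fixed endpoints and variation field $V$. They satisfy $L=|v+sw|$ and $\Theta=\cA(\ell)-\cA(|v+sw|)$. The functional $\cG$ with $q=Q$ and $z=\cA(\ell)$ vanishes on all of them, so $I(V)=0$ by Lemma \ref{second}.

A null vector of the nonnegative form $I$ solves its Euler--Lagrange equation. This equation reads $D^2V+\mathsf K(t)V=4\pi^2\ell^{-3}\sigma(V)Je$ for some field of endomorphisms $\mathsf K$. A null vector is therefore determined by $DV(0)$ and $\sigma(V)$. By \eqref{null}, each $V_{w'}$ is a null vector, with $DV_{w'}(0)=\frac\pi\ell (w')^\perp$ and $\sigma(V_{w'})=\frac\ell2\langle w',e_0\rangle$. We conclude that
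\[
V=V_{w'},\qquad w'=\frac{w^\perp}\pi+\frac{2\mu}h\,e_0.
\]
In particular,
\[
|V|^2=\sin^2(\omega t)\big(|w'|^2-\langle w',\xi\rangle^2\big),\qquad\langle V,Je\rangle=\sin(\omega t)\langle w',\eta\rangle.
\]
By \eqref{rot} and \eqref{ab}, the functions $|V|$, $\alpha$ and $\beta$ depend only on $\kappa$ and on the vectors $v,w$ in the Hermitian space $\cH_x$.

\medskip
\emph{Step 4: comparison with the model.} Define $\Lambda:\mathcal B\times\R\to\bM$ by $\Lambda(v,z)=\varphi_z\gamma_v(1/2)$. By Lemma \ref{model}, the preceding steps also apply to $\bM_\kappa$. After a unitary identification of the horizontal spaces, they give a map $\bar\Lambda:\mathcal B\times\R\to\bM_\kappa$. By Step 3, and by continuity at $v=0$, the maps $\Lambda$ and $\bar\Lambda$ induce the same pull-backs of $\theta$ and of $g_1$.

In the model, $\gamma_v$ projects to a circle of length $|v|$ in the complex line of $v$. The point $\gamma_v(1/2)$ projects to the point of this circle opposite to the base point. This defines a diffeomorphism from $\mathcal B$ onto the ball of radius $\delta$ in the complex space form. Consequently $\bar\Lambda$ is a local diffeomorphism. So is $\Lambda$, and the local maps $\Lambda\circ\bar\Lambda^{-1}$ are isomorphisms of K-contact structures.

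It remains to see that the image of $\Lambda$ contains $B(x,\delta)$. Take a horizontal curve of length less than $\delta$ issued from $x$, and lift it through $\Lambda$ starting at $(0,0)$. The lift has the same length, so its $\mathcal B$-component stays in a compact set. Its $\R$-component stays bounded, because $\Lambda^*\theta$ is the sum of $dz$ and a form on $\mathcal B$. The whole curve therefore lifts.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{rigid} (2) cannot be made global. Let $S$ be a complete, nonflat plane of nonnegative curvature which is flat on a disc of radius $r$. Let $\bM=S\times\R$, with $\theta$ a connection form whose curvature is the area form, and let $x$ lie over the center of the disc. Loops of length at most $2r$ based at the center stay in the disc. So $d(x,\varphi_zx)^2=4\pi|z|$ for $\pi|z|\le r^2$, and these pairs give equality in \eqref{comp} with $\kappa=0$.
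\end{remark}

\end{document}
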